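\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\osc}{osc}
\begin{document}

\title{Passivity of small-scale vorticity in two-dimensional
Ekman turbulence at arbitrary friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider inviscid two-dimensional flow with any positive Ekman friction,
stirred by bounded, differentiable random kicks with an arbitrarily weak
power-law tail. We prove that the structure function exponents of vorticity
equal those of a passive scalar with finite lifetime, and obey the conjectured
Lagrangian formula, at all sufficiently high orders and to first order at the
origin. In almost every realization the two fields also have the same H\"older
exponent at every point that has a Lyapunov exponent. The formula extends to all
orders if the stretching moments over successive long intervals factorize.
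No independence between trajectories and forcing is assumed.
\end{abstract}

\maketitle

A thin layer of fluid loses momentum to the walls that confine it. For rotating
flows over an Ekman layer, and for many laboratory flows, this loss is modelled
by a linear drag, and the vorticity obeys
\begin{equation}
\partial_t\omega+v\cdot\nabla\omega=\nu\nabla^2\omega-\alpha\omega+f_\omega .
\label{ens}
\end{equation}
Nam {\it et al.} \cite{nam} predicted that the small scales of $\omega$ behave
like those of a passive scalar $\theta$ with lifetime $1/\alpha$, that is, a
solution of Eq.~\eqref{ens} with the same velocity and an independent source.
Boffetta {\it et al.} \cite{bcmv} supported this by simulations, and argued that
the structure functions of both fields scale with the exponents
\begin{equation}
\zeta_p=\min\Big\{p,\ \inf_{\gamma>0}\frac{\alpha p+G(\gamma)}{\gamma}\Big\},
\label{cramer}
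\end{equation}
where $G$ is the Cram\'er function of the finite-time Lyapunov exponent. Their
argument assumes that fluid trajectories are independent of the forcing. We will
show how to dispense with this assumption, for every $\alpha>0$.

For passive fields, Eq.~\eqref{cramer} and the local H\"older exponent
$\alpha/\gamma$ go back to Refs.~\cite{chertkov,neufeld}. For vorticity, the
steepening of the spectrum was also predicted by Bernard \cite{bernard}, and the
passive picture has been tested in later simulations \cite{tsang,ventrella}. The
rigorous results known to us concern the absence of a dissipative anomaly and
the existence of stationary states \cite{cr,bf}, and mixing at a friction so
strong that $\nabla\omega$ stays bounded \cite{bfz}. None of them determines an
anomalous exponent. The assumption of independence is not harmless: active and
passive fields can scale differently \cite{ccmv}, and we will see that
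Eq.~\eqref{cramer} fails for some forces.

We work on the torus $[0,2\pi)^2$ and, as in the Lagrangian argument of
Ref.~\cite{bcmv}, at $\nu=0$. The force consists of kicks,
$f_\omega=\sum_n f_n(x)\delta(t-n)$, and fields are right-continuous in time.
The $f_n$ are independent and identically distributed, have zero spatial mean,
and satisfy $\|f_n\|_{C^1}\le F$. Their law has a bounded density with respect
to that of a centred Gaussian field whose real Fourier coefficients are
independent, with standard deviations
\begin{equation}
\sigma_k\ge c\,|k|^{-1-s}\qquad\text{for some } c>0,\quad 1<s<2 .
\label{tail}
\end{equation}
For instance, one may add an arbitrarily weak tail $c|k|^{-1-s}$ to a
band-limited Gaussian force and condition on $\|f\|_{C^1}\le F$. The scalar
receives kicks with the same law, independent of the whole history of $\omega$.

A stationary state is a solution with bounded vorticity, defined for all times,
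whose law is invariant under integer time shifts and in which each kick is
independent of the past. Such states exist by the Krylov--Bogolyubov argument,
since the ball $\|\omega\|_\infty\le F/(1-e^{-\alpha})$ is invariant and weakly
compact, and the Yudovich flow \cite{mb} is weakly continuous on it. We fix any
one of them. Integration along characteristics gives
\begin{equation}
\omega(x,t)=\sum_{k\le t}e^{-\alpha(t-k)}f_k(X(k)),
\label{char}
\end{equation}
where $X$ is the trajectory with $X(t)=x$. The same formula, with its own kicks,
defines $\theta$.

Let us first check that the velocity is Lipschitz. Let $\varpi(r)$ be the
modulus of continuity of $\omega$, uniformly in time, and put $j=\log(1/r)$.
Splitting the Biot--Savart kernel at distance $2r$ bounds velocity increments by
$Cr\,[1+\int_r^1\varpi(\varrho)\,d\varrho/\varrho]$. This is at most $Crj$, so a
small separation $r$ stays below $e^{-\sqrt j}$ for a time $c\log j$. By
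Eq.~\eqref{char}, $\varpi(r)\le Cj^{-b}$ for some $b\in(0,1)$. Velocity
increments are then at most $Crj^{1-b}$, the separation stays below $\sqrt r$
for a time $cj^b$, and $\varpi(r)\le C\exp(-cj^b)$. Now the integral converges
and $v$ is Lipschitz. A last use of Eq.~\eqref{char}, and Schauder's estimate,
give
\begin{equation}
\|\omega(t)\|_{C^h},\quad \|\theta(t)\|_{C^h},\quad \|v(t)\|_{C^{1,h}}\ \le\ M .
\label{holder}
\end{equation}
The constants $h\in(0,1)$ and $M$ depend only on $\alpha$ and $F$, and the bound
holds for every sequence of kicks with $\|f_n\|_{C^1}\le F$.

We can now state the results. The fields are observed at time $0$. Brackets
denote the average over realizations, over $x$ and over a uniform unit vector
$\hat r$. Define
\begin{equation}
S^\omega_p(r)=\frac2{r^2}\int_0^r
\big\langle|\omega(x+\varrho\hat r)-\omega(x)|^p\big\rangle\,\varrho\,d\varrho,
\qquad
\zeta^\omega_p=\liminf_{r\to0}\frac{\log S^\omega_p(r)}{\log r},
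\end{equation}
and likewise for $\theta$. Let $J_n(x)$ be the Jacobian matrix of the flow from
time $0$ back to time $-n$, and put
\begin{equation}
\Lambda(q)=\limsup_{n\to\infty}\frac1n\log\langle\|J_n\|^q\rangle,
\qquad
\zeta^*_p=\max\{q\in[0,p]:\ \Lambda(q)\le\alpha p\}.
\end{equation}
If a Cram\'er function exists, then
$\Lambda(q)=\sup_\gamma[q\gamma-G(\gamma)]$ and $\zeta_p^*$ is exactly the
exponent \eqref{cramer}. In any case $\Lambda$ is convex, so $\Lambda(q)/q$ is
nondecreasing. We call $\gamma_0$ and $\gamma_\infty$ its limits as
$q\downarrow0$ and $q\to\infty$. Then $\gamma_\infty\le M$, and $\gamma_0$ is at
least the mean Lyapunov exponent $\lambda$. For every $\alpha>0$ and every
stationary state we will prove the following.

(I) {\it There is a finite $p_0$ such that
$\zeta^\omega_p=\zeta^\theta_p=\zeta^*_p$ for all $p\ge p_0$.}

(II) {\it For both fields, $\zeta_p/p\le\min\{1,\alpha/\gamma_0\}$ for all
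$p>0$, and $\zeta_p/p$ tends to this bound as $p\to0$. In particular
$\zeta_2^\omega\le2\alpha/\lambda$.}

(III) {\it Almost surely, at every point where
$\gamma(x)=\lim n^{-1}\log\|J_n(x)\|$ exists,
\begin{equation}
\lim_{r\to0}\min\Big\{1,\frac{\log\osc_{B(x,r)}\omega}{\log r}\Big\}
=\lim_{r\to0}\min\Big\{1,\frac{\log\osc_{B(x,r)}\theta}{\log r}\Big\}
=\min\Big\{1,\frac{\alpha}{\gamma(x)}\Big\}.
\end{equation}}
Here $\osc$ is the supremum minus the infimum. The statement covers almost every
$x$, and also the exceptional points with atypical stretching rates.

(IV) {\it Let $B_i=J_{iT}J_{(i-1)T}^{-1}$. Suppose that, for every $k$ and all
$q_1,\dots,q_k\ge0$,
\begin{equation}
\limsup_{T\to\infty}\frac1T\log\Big\langle\prod_{i=1}^k\|B_i\|^{q_i}\Big\rangle
\le\sum_{i=1}^k\Lambda(q_i).
\label{factor}
\end{equation}
Then $\zeta^\omega_p=\zeta^\theta_p=\zeta^*_p$ for all $p>0$.}

Only (IV) is conditional. Its hypothesis involves the velocity alone, and
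expresses the loss of memory that usually motivates the use of a Cram\'er
function.

The difficulty is the active nature of $\omega$. The kicks both feed the sum
\eqref{char} and steer the trajectories, so their contributions to an increment
might cancel. Since moments can be dominated by exponentially rare trajectories,
cancellation has to be excluded with a failure probability smaller than any
exponential. We will sort realizations into relatively few classes, according to
the coarse-grained velocity near a contracting curve. Within one class, a change
of the kick rotates a small piece of the curve, so that the old and the new curve
cross. At the crossing point they cannot both have the cancellation.

We need three elementary estimates. Let $X_t$ be the flow starting at time $0$,
lifted to the plane. Given a reference particle $z$, put
\begin{equation}
Y_t(b)=X_t(b)-X_t(z),\qquad
u(y,t)=v(X_t(z)+y,t)-v(X_t(z),t),\qquad A(t)=\nabla u(0,t).
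\end{equation}
Then $\dot Y=u(Y,t)$ and $|\nabla u(y,t)-A(t)|\le M|y|^h$. Let $\Phi(t,t')$ be
the propagator of $A$, and suppose that, for some $L\ge1$ and $\gamma\ge0$,
\begin{equation}
\|\Phi(t,t')\|\le Le^{\gamma|t-t'|}\qquad(0\le t,t'\le m).
\label{cocycle}
\end{equation}
If $2MLm(2L\varrho)^h<1$, Duhamel's formula and a continuity argument give
\begin{equation}
|Y_t(b)|\le\varrho e^{-\gamma t}\quad\Longrightarrow\quad
|Y_{t'}(b)|\le2L\varrho e^{-\gamma t'}\quad(0\le t'\le t).
\label{back}
\end{equation}
Similarly, if $\dot\Delta=A\Delta+g$ with $|g|\le|\Delta|/(2Lm)+g_0(t)$, then
\begin{equation}
|\Delta(t)|\le2Le^{\gamma t}\Big[|\Delta(0)|+\int_0^te^{-\gamma t'}g_0(t')\,dt'\Big].
\label{forward}
\end{equation}
Finally, let $\chi$ be smooth, radial and nonincreasing, with $\chi=1$ for
$|y|\le1/2$ and $\chi=0$ for $|y|\ge1$. The short-range Biot--Savart kernel
$K_\rho(y)=\chi(y/\rho)\,y^\perp/(2\pi|y|^2)$ has zero integral. If two
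area-preserving maps $Z,\tilde Z$ differ by at most $E\le\rho$ on a set $S$, then
\begin{equation}
\int_S|K_\rho(Z(b))-K_\rho(\tilde Z(b))|\,db\le CE\log(2\rho/E).
\label{kernel}
\end{equation}
To see this, integrate the two kernels separately where $|Z|\le2E$, and use the
mean value theorem elsewhere.

We turn to the central estimate. Fix $\gamma_*>\alpha$ and
$\gamma\in[\gamma_*,M]$. For a small length $\ell$ set
\begin{equation}
L=\ell^{-\eta},\qquad
m=\Big\lceil\frac{3\log(1/\ell)}{\gamma_*-\alpha}\Big\rceil,
\qquad\text{so that}\quad e^{-(\gamma-\alpha)m}\le\ell^3 .
\end{equation}
Consider a $C^1$ curve $\Gamma:[0,\ell]\to\mathbb R^2$ that starts at
$z=\Gamma(0)$ with unit tangent $e=\Gamma'(0)$, and let $e(t)=\Phi(t,0)e$. We
call $\Gamma$ {\it contracting} if Eq.~\eqref{cocycle} holds and, for all
$\sigma\in[0,\ell]$ and $t\in[0,m]$,
\begin{equation}
|e(t)|\le Le^{-\gamma t},\qquad
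|\partial_\sigma X_t(\Gamma(\sigma))-e(t)|\le\ell^{h/2}e^{-\gamma t}.
\label{curve}
\end{equation}
The vorticity carried by the particle $b$ is
\begin{equation}
\Omega_t(b)=e^{-\alpha t}\Big[\omega(b,0^-)+f_0(b)
+\sum_{1\le k\le t}e^{\alpha k}f_k(X_k(b))\Big].
\label{carried}
\end{equation}

(A) {\it There is $\eta>0$, depending only on $\alpha,F,s,\gamma_*$, such that
for small $\ell$, with probability at least $1-e^{-L}$, every contracting curve
has $\osc_\Gamma\Omega_m>\ell^2e^{-\alpha m}$.}

In the proof, $U\lesssim U'$ means that $U\le L^CU'$ for small $\ell$, with $C$
independent of $\eta$. Thus constants, $m$ and $\log(1/\ell)$ are $\lesssim1$.
Only finitely many such estimates occur. We choose $\eta$ last, so small that
each factor $L^C$ is beaten by each of the fixed powers of $\ell$ that we gain.
Put
\begin{equation}
\kappa=\frac{2-s}4,\quad I=1+\Big\lceil\frac6h\Big\rceil,\quad
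\delta=\ell^4e^{-\alpha m},\quad
\rho(t)=\ell^{1-\kappa}e^{-\gamma t},\quad R_i(t)=(5L)^i\rho(t)\quad(0\le i\le I).
\end{equation}
Around a contracting curve, split the relative velocity into a coarse part $H$
and a short-range part:
\begin{equation}
u(y,t)=H(y,t)+\int K_{\rho(t)}(y-Y_t(b))\,\Omega_t(b)\,db .
\label{split}
\end{equation}
By Eqs.~\eqref{holder}, \eqref{back} and \eqref{carried},
\begin{equation}
|\Omega_t(b)-\Omega_t(z)|\lesssim\ell^{h/2}e^{-\alpha t}
\qquad\text{if }|Y_t(b)|\le2R_I(t).
\label{smallosc}
\end{equation}

The first step is to show that $H$ carries little information. We use the time
analyticity of particle paths \cite{zf}: for a periodic Euler flow with $C^h$
vorticity, every time-Taylor coefficient of the Lagrangian displacement is
bounded in $C^{1,h}$ in terms of $\|\omega\|_{C^h}$. Between kicks, the change of
time $t\mapsto(1-e^{-\alpha t})/\alpha$ removes the friction. Hence, between
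kicks, each material derivative of $v$ is bounded in $C^1$ by a deterministic
constant.

Let $K$ be the periodic Biot--Savart kernel. For $k\le t<k+1$,
\[
H(\rho(t)\hat y,t)=e^{-\alpha(t-k)}\int(K-K_{\rho(t)})(Z)\,\Omega_k(b)\,db-\dot X_t(z),
\qquad Z=\rho(t)\hat y+X_t(z)-X_t(b),
\]
where the integral and $Z$ are taken on the torus. A derivative of order $l$ of
$K-K_\rho$ is $O((\rho+|Z|)^{-1-l})$, and applying $\rho\partial_\rho$ preserves
this bound. For $|\hat y|\le P=(5L)^I$, each time derivative of $Z$ is
$O(P(\rho+|Z|))$. As $(\rho+|Z|)^{-1}$ is integrable uniformly in $\rho$, all
derivatives of $H$ in the variables $(\hat y,Pt)$ are bounded by constants.

These variables range over $O(P^3m)$ unit cubes. A bounded set of $C^l$
functions on a cube in $\mathbb R^3$ is covered by $\exp(C_l\delta^{-3/l})$ sets
of uniform diameter $\delta$ \cite{kt}. Since $\delta$ exceeds a fixed power of
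$\ell$, we can fix $l$ with $\delta^{-3/l}\le L$. Therefore the possible values
of the data
\begin{equation}
z,\qquad e,\qquad X_1(z),\dots,X_m(z),\qquad \Omega_m(z),\qquad
H\ \text{on}\ \{|y|\le R_I(t),\ 0\le t<m\}
\label{data}
\end{equation}
(positions being taken on the torus) can be divided into at most
$\exp(L^{3I+2})$ deterministic classes. Within a class every item varies by at
most $\delta$.

Now condition on $\omega(0^-)$ and on $f_1,f_2,\dots$, which are independent of
$f_0$, and fix a class. Call a kick $f_0$ with $\|f_0\|_{C^1}\le F$ {\it bad} if
it produces a contracting curve with data in this class and with
$\osc_\Gamma\Omega_m\le\ell^2e^{-\alpha m}$. Choose coordinates whose origin and
first unit vector $e_1$ lie within $\delta$ of every $z$ and $e$ of the class.
Along the first axis place $N$ disjoint vortices,
\begin{equation}
\phi_j(b)=\chi\Big(\frac{b-\sigma_je_1}{w}\Big),\qquad
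\sigma_j=\frac\ell3+\frac{j\ell}{3N}\quad(1\le j\le N),\qquad
N=\lceil L^{3I+3}\rceil,\qquad w=\frac{\ell}{N^2}.
\label{bumps}
\end{equation}
Let $\phi=\sum_jc_j\phi_j$, with spatial mean $\bar\phi$, and let
$a=\max_j|c_j|$. We claim that
\begin{equation}
f_0\ \text{and}\ \tilde f_0=f_0+\phi-\bar\phi\ \text{both bad}
\quad\Longrightarrow\quad a\le\ell^{2-2\kappa}.
\label{claim}
\end{equation}
We may assume $a\ge\ell^2$. Also $a\le Cw\le\ell^{h/2}$, because both kicks are
bounded in $C^1$. A tilde will mark the second realization, referred to its own
particle $\tilde z$.

To prove the claim we first compare the two velocities. The coarse parts differ
by at most $\delta$. Since $K_\rho$ has zero integral, Eq.~\eqref{smallosc}
gives the crude bound
\begin{equation}
|\tilde u-u|\lesssim\delta+\ell^{h/2}e^{-\alpha t}\rho(t)\qquad(|y|\le R_I(t)).
\label{crude}
\end{equation}
The velocity directly induced by the vortices is $e^{-\alpha t}V$, where
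\begin{equation}
V(y,t)=\int K_{\rho(t)}(y-Y_t(b))\,\phi(b)\,db,\qquad |V|\le Ca\min\{\ell,\rho(t)\}.
\label{direct}
\end{equation}
Here we used that the support of $\phi$ has area at most $\ell^2$. Let $D_i$ be
the supremum of $e^{(\alpha-\gamma)t}|\tilde u-u|$ over $|y|\le R_i(t)$ and
$t<m$. Fix $i<I$ and put $E(t)=2L(\delta+D_{i+1}/\alpha)e^{\gamma t}$. We show
that
\begin{equation}
|\tilde u-u-e^{-\alpha t}V|\lesssim\delta+\ell^{h/2}e^{-\alpha t}E(t)
\qquad(|y|\le R_i(t)).
\label{step}
\end{equation}
If $E(t)\ge\rho(t)$, this follows from Eqs.~\eqref{crude} and \eqref{direct}.

Suppose instead that $E(t)<\rho(t)$, and take a label $b$ that contributes to
the integral \eqref{split} in either realization. By Eq.~\eqref{back}, its
trajectory in that realization stays within $4LR_i(t')$ of the reference
particle for $t'\le t$. The difference $\Delta=\tilde Y(b)-Y(b)$ obeys
\begin{equation}
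\dot\Delta=A\Delta+g,\qquad
g=[u(\tilde Y)-u(Y)-A\Delta]+(\tilde u-u)(\tilde Y).
\label{diff}
\end{equation}
As long as $|\Delta|\le\rho$, both trajectories lie within $R_{i+1}$ and the
bracket is $\lesssim\ell^{h/2}|\Delta|$. Equation~\eqref{forward} then gives
$|\Delta(t')|\le E(t')<\rho(t')$, so this bound persists up to time $t$. The
difference of the short-range parts equals
\[
\int\big[K_\rho(y-\tilde Y_t)-K_\rho(y-Y_t)\big]
\big[\tilde\Omega_t-\tilde\Omega_t(\tilde z)\big]\,db
+\int K_\rho(y-Y_t)\big[\tilde\Omega_t-\Omega_t\big]\,db .
\]
The first integral is $\lesssim\ell^{h/2}e^{-\alpha t}E(t)$, by
Eqs.~\eqref{kernel} and \eqref{smallosc}. In the second we insert
Eq.~\eqref{carried}. The constant $\bar\phi$ drops out, and $\phi$ gives
$e^{-\alpha t}V$. The later kicks are Lipschitz, and contribute
$\lesssim\rho(t)E(t)\le\ell^{h/2}e^{-\alpha t}E(t)$. This proves
Eq.~\eqref{step}.

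It follows that $D_i\lesssim a\ell+\ell^{h/2}D_{i+1}$. Since $D_I\lesssim1$ and
$\ell^{(I-1)h/2}\le\ell^3\le a\ell$, iteration gives $D_1\lesssim a\ell$.
Therefore, for $|y|\le\rho(t)$,
\begin{align}
|\tilde u-u-e^{-\alpha t}V|&\lesssim\ell^{h/2}\,a\ell\,e^{(\gamma-\alpha)t},
\label{fine}\\
|\tilde u-u|&\lesssim\delta+e^{-\alpha t}\min\{a\ell e^{\gamma t},\rho(t)\}
\lesssim e^{-\alpha t}\sqrt{a\,\ell^{2-\kappa}} .
\label{mean}
\end{align}
By Eq.~\eqref{curve}, the particles of the two bad curves $\Gamma,\tilde\Gamma$
stay within $2L\ell e^{-\gamma t}\le\rho(t)$ of their reference particles. These
estimates therefore apply to them.

Next we show that the two curves cross. Over $[\ell/4,3\ell/4]$ both are graphs
of height $O(\ell^{1+h/2})$ above the first axis. Take $b\in\Gamma$ and
$\tilde b=b+d\,e_1^\perp\in\tilde\Gamma$ with the same abscissa $x_1$. The
difference $\Delta=\tilde Y(\tilde b)-Y(b)$ again obeys Eq.~\eqref{diff}, and
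$|\Delta(t)|\lesssim(|d|+a\ell)e^{\gamma t}$ by Eq.~\eqref{forward}. As in
Melnikov's method \cite{melnikov}, we use that $A$ is traceless:
\begin{equation}
\frac{d}{dt}\,[e(t)\wedge\Delta]=e(t)\wedge g,\qquad
|e(m)\wedge\Delta(m)|\lesssim\ell e^{-2\gamma m}\le\ell^7 .
\label{wedge}
\end{equation}
Since $e\wedge\Delta(0)=d+O(\delta)$, Eq.~\eqref{fine} gives
\begin{equation}
|d+\mathcal M|\lesssim\ell^{h/2}(|d|+a\ell),\qquad
\mathcal M=\int_0^me^{-\alpha t}\,e(t)\wedge V(\tilde Y_t(\tilde b),t)\,dt .
\label{gap}
\end{equation}

To evaluate $\mathcal M$, put $\kappa_1=\kappa h/8$ and define $t_1$ by
$e^{\gamma t_1}=\ell^{-\kappa_1}$. The times $t>t_1$ contribute
$\lesssim a\ell^{1+\kappa_1}$. For $t\le t_1$ the flow is almost linear: by
Duhamel's formula,
$|Y_t(b')-\Phi(t,0)(b'-z)|\lesssim\ell^{1+h-2\kappa_1}$ whenever
$|b'-z|\le2\ell$. These particles lie at distance
$\lesssim\ell^{1-\kappa_1}$, while $\rho(t)\ge\ell^{1-\kappa+\kappa_1}$, so the
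cutoff in $K_\rho$ is inactive. Together with the bound on $\Delta$, this shows
that $\tilde Y_t(\tilde b)-Y_t(b')$ differs from $\Phi(t,0)(x_1e_1-b')$ by
$\lesssim\ell^{1+h/2-2\kappa_1}$. We make this replacement using
Eq.~\eqref{kernel}, and we replace $e(t)$ by $\Phi(t,0)e_1$. The resulting error
in $\mathcal M$ is again $\lesssim a\ell^{1+\kappa_1}$.

What remains is explicit. Each $\phi_j$ is an average of indicator functions of
concentric discs with radii $w'\in[w/2,w]$. Put $\tau=x_1-\sigma_j$. Viewing
vectors as complex numbers, put $\mu=\Phi(t,0)e_1^\perp/\Phi(t,0)e_1$, so that
${\rm Im}\,\mu>0$. One disc contributes to $e\wedge V$ the real part of
\begin{equation}
\frac1{2\pi}\int_{|b|\le w'}\frac{db}{\tau-b_1-\mu b_2}=
\begin{cases}
\dfrac{\tau}{1-{\rm i}\mu}, & |\tau|<w',\\[3mm]
\dfrac{w'^2/\tau}{1+\sqrt{1-(1+\mu^2)w'^2/\tau^2}}, & |\tau|>w',
\end{cases}
\label{kirchhoff}
\end{equation}
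where the root has positive real part. For imaginary $\mu$ this is the classical
field of Kirchhoff's elliptic vortex on its axis \cite{lamb}, and both sides are
analytic for ${\rm Im}\,\mu>0$. The factor ${\rm Re}\,(1-{\rm i}\mu)^{-1}$ is
positive at all times, and it is bounded below for $t\le1$. The second line of
Eq.~\eqref{kirchhoff} is at most $w^2/|\tau|$ in modulus.

Choose $j$ with $|c_j|=a$, and take $\tau=\pm w/4$. Vortex $j$ contributes to
$\mathcal M$ a term of modulus at least $c\,aw$, with the sign of $c_j\tau$. The
other vortices contribute $O(aw^2N\log N/\ell)=o(aw)$. The errors above are also
$o(aw)$, because $\ell/w\lesssim1$. By Eq.~\eqref{gap}, the gap $d$ has opposite
signs at the two abscissas. Hence the curves have a common point $b$ between
them, and $\phi(b)=c_j$ there.

We now follow this point in both realizations. Put $\Delta=\tilde Y(b)-Y(b)$, so
that $|\Delta(0)|\le\delta$, and let
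$\Delta_*=\max_{t\le m}e^{\alpha t}|\Delta(t)|$. By Eqs.~\eqref{diff} and
\eqref{mean},
\[
|g|\lesssim g_*e^{-\alpha t},\qquad g_*=\ell^{h/2}\Delta_*+\sqrt{a\,\ell^{2-\kappa}} .
\]
Write $\Delta=\vartheta\,e(t)+\Delta_\perp$ with $\Delta_\perp\perp e(t)$, and
note that $|e(t)|\ge e^{-\gamma t}/L$ by Eq.~\eqref{cocycle}. Integrate
Eq.~\eqref{wedge} backward from time $m$. Since
$\ell e^{-2\gamma m}\le\ell^4e^{-(\gamma+\alpha)t}$, we get
$|\Delta_\perp|\lesssim g_*e^{-\alpha t}$. The tangential coefficient satisfies
\[
|\dot\vartheta|\le\frac{2M|\Delta_\perp|+|g|}{|e(t)|}\lesssim g_*e^{(\gamma-\alpha)t},
\]
and forward integration gives $|\vartheta\,e(t)|\lesssim g_*e^{-\alpha t}$. Thus
$\Delta_*\lesssim g_*$, which implies
$\Delta_*\lesssim\sqrt{a\,\ell^{2-\kappa}}$.

The old vorticity $\omega(b,0^-)$, however rough, is the same in both
realizations. Equation~\eqref{carried} therefore gives
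\[
e^{\alpha m}[\tilde\Omega_m(b)-\Omega_m(b)]
=c_j-\bar\phi+\sum_{k=1}^me^{\alpha k}[f_k(\tilde X_k(b))-f_k(X_k(b))].
\]
The left side is at most $3\ell^2$ in modulus, because both curves are bad and
belong to the same class. Moreover $|\bar\phi|\le a\ell^2$, and the sum is
$\lesssim\Delta_*+\ell^4$. Hence $a\lesssim\sqrt{a\,\ell^{2-\kappa}}$, that is
$a\lesssim\ell^{2-\kappa}$. This proves the claim \eqref{claim}.

It remains to count. By Eq.~\eqref{tail}, the Cameron--Martin norm of
$\phi_j-\bar\phi_j$ is at most $C\|\phi_j\|_{H^{1+s}}\le Cw^{-s}$. The Gaussian
field is the sum of $\sum_jc_j(\phi_j-\bar\phi_j)$ and an independent remainder,
where $(c_j)$ is Gaussian with the Cameron--Martin Gram matrix as inverse
covariance. By Hadamard's inequality its density is at most $(Cw^{-s})^N$. Given
the remainder, the claim confines the bad values of $(c_j)$ to a cube of side
$\ell^{2-2\kappa}$. The bad set is a projection of a Borel set, hence
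measurable, and its probability is at most
\begin{equation}
C\,(C\ell^{2-2\kappa}w^{-s})^N=C\,(C\ell^{2\kappa}N^{2s})^N\le e^{-N}.
\label{gauss}
\end{equation}
There are at most $e^{N/L}$ classes, and (A) follows.

We now apply (A) to increments at the observation time $0$. Put
$\beta=\min\{h\gamma_*/2,\ \eta(\gamma_*-\alpha)/12\}$. For a small
$\epsilon>0$ take $\ell=e^{-\epsilon n}$, so that $m\le n$. We say that the pair
$(x,\hat r)$ has {\it sustained stretching} at rate $\gamma$ if
\begin{equation}
|J_l\hat r|\le L^{1/4}e^{-\gamma(n-l)}|J_n\hat r|,\qquad
\|J_lJ_{l'}^{-1}\|\le L^{1/4}e^{(\gamma+\beta)|l-l'|}\qquad(0\le l,l'\le n).
\label{sustained}
\end{equation}
Call this event $\mathcal S_n$. On it $|J_n\hat r|\ge e^{\alpha n}$. For
$\sigma\in[0,\ell]$, let $\psi(\sigma)$ be $e^{\alpha n}$ times the value of the
field, $\omega$ or $\theta$, at the point $x+\sigma\hat r/|J_n\hat r|$.

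(B) {\it For large $n$, with probability at least $1-2e^{-L}$, the following
holds for both fields and for every pair with sustained stretching:
$|\psi(\sigma)-\psi(0)|\ge\ell^3$ on some subinterval of $[0,\ell]$ of length
$\ell^{3/h}$.}

Since $L=e^{\epsilon\eta n}$, the failure probability is doubly exponentially
small. For the proof, move the origin of time to $-n$, and let $\Gamma$ be the
preimage of the segment. The tangent $\partial_\sigma X_t(\Gamma(\sigma))$
equals $e(n)$ at $t=n$. As long as the second bound in Eq.~\eqref{curve} holds
on $[t,n]$, Duhamel's formula gives
\[
|\partial_\sigma X_t(\Gamma(\sigma))-e(t)|
\le CL^{3/4}\ell^h\int_t^ne^{(\gamma+\beta)(t'-t)-(1+h)\gamma t'}dt'
\le CL^{3/4}\ell^he^{-\gamma t}.
\]
By continuity, Eq.~\eqref{curve} holds on all of $[0,n]$. Also
$e^{\beta m}\le CL^{1/4}$, so Eq.~\eqref{cocycle} holds and $\Gamma$ is
contracting. For the vorticity,
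$\psi(\sigma)=e^{\alpha n}\Omega_n(\Gamma(\sigma))$. The kicks after time $m$
change its oscillation by at most
$CL\ell e^{-(\gamma-\alpha)m}\le CL\ell^4$. Thus (A) gives
$\osc\psi\ge\ell^2/2$.

For the passive scalar we condition on the velocity. Given one segment, centre
the functions \eqref{bumps} at the points $\Gamma(\sigma_j)$. Adding
$\phi-\bar\phi$ to the initial scalar kick changes $\psi(\sigma_j)-\psi(0)$ by
exactly $c_j$. As in Eq.~\eqref{gauss}, the event $\osc\psi\le\ell^2$ has
probability at most $e^{-N}$. By Eq.~\eqref{holder}, we can select $e^{Cn}$
segments with sustained stretching, depending only on the velocity, whose
functions $\psi$ approximate those of all the others within $\ell^2/4$. Hence
$\osc\psi\ge\ell^2/2$ for all of them, except with probability $e^{-L}$.

For either field, Eqs.~\eqref{holder} and \eqref{carried} give
$|\psi(\sigma)-\psi(\sigma')|\le CL|\sigma-\sigma'|^h$. There is a point with
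$|\psi(\sigma)-\psi(0)|\ge\ell^2/4$, and (B) follows.

Statement (B) yields a criterion for upper bounds on the exponents. Suppose that,
for some $q>0$ and $\gamma>\alpha$, and for every small $\epsilon$,
\begin{equation}
\big\langle|J_n\hat r|^q\,1_{\mathcal S_n}\big\rangle\ge e^{\alpha pn}
\qquad\text{for infinitely many }n .
\label{criterion}
\end{equation}
Then $\zeta_p\le q$ for both fields. Indeed, for some integer
$i\in[\alpha n-1,Mn]$, the event
$\mathcal S_n\cap\{e^i\le|J_n\hat r|<e^{i+1}\}$ has probability at least
$c\,n^{-1}e^{\alpha pn-qi}$. This is much larger than $e^{-L}$. At
$r=\ell e^{-i}$, (B) therefore gives
\[
S_p(r)\ge c\,n^{-1}\ell^{3p+6/h}e^{-qi}\ge r^{\,q+C\epsilon},
\]
and we let $\epsilon\to0$.

Moreover $\zeta_p\le p$ always. The Gaussian increment over a small distance
$\varrho$ has variance at least $c\varrho^2$. Conditioning on the field before
the last kick then shows that $S_p(r)\ge c\,r^p$.

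Lower bounds on the exponents need only the triangle inequality. Let $r_n$ be
the separation at time $-n$ of two particles that are within $r$ of each other
at time $0$, and put $j=\log(1/r)$. By Eq.~\eqref{char}, for both fields and
$0<q\le p$,
\begin{equation}
S_p(r)\le Cr^p+Cj^p\sum_{n\le j/\alpha}e^{-\alpha pn}\,\langle\min\{1,r_n\}^q\rangle ,
\label{upper}
\end{equation}
where the average now includes the separation at time $0$. If $q\ge1$, Jensen's
inequality along the segment joining the particles gives
$\langle r_n^q\rangle\le r^q\langle\|J_n\|^q\rangle$. Consequently
\begin{equation}
\zeta_p\ge\zeta_p^*\qquad\text{whenever }\zeta_p^*\ge1 .
\label{jensen}
\end{equation}
For general $q$ we cut time into blocks of length $T=\lfloor\epsilon j\rfloor$.
Over one block, the derivative of the flow has $C^h$ norm at most $e^{CT}$. A
separation below $e^{-CT/h}$ is therefore multiplied by at most $2\|B_i\|$. By
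induction, $\min\{r_{iT},e^{-CT/h}\}\le r\prod_{l\le i}2\|B_l\|$. So, for small
$r$ and $n\le j/\alpha$,
\begin{equation}
\min\{1,r_n\}\le r^{1-C\epsilon}\prod_{i\le n/T}\|B_i\| ,
\label{blocks}
\end{equation}
with at most $\lceil2/(\alpha\epsilon)\rceil$ factors.

We can now prove (I). If $\gamma_\infty\le\alpha$, then $\zeta_p^*=p$, and we
may take $p_0=1$. Otherwise put $\gamma_*=(\alpha+\gamma_\infty)/2$. Choose
$q_0\ge1$ with $\Lambda(q_0)/q_0>\max\{\gamma_*,\gamma_\infty-\beta\}$, and set
$p_0=\Lambda(q_0)/\alpha$. For $p\ge p_0$ we have $q_0\le\zeta_p^*<p$ and
$\Lambda(\zeta_p^*)=\alpha p$. Take $q$ slightly larger than $\zeta_p^*$, and
let $\gamma=\alpha p/q$. Then
\[
\gamma>\gamma_*,\qquad \gamma+\beta>\gamma_\infty,\qquad \Lambda(q)>q\gamma .
\]

Following the idea of Pliss \cite{pliss}, we look at record times of
$U_n=e^{-\gamma n}|J_n\hat r|$. Let $\mathcal R_n$ be the event that
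$U_n\ge U_l$ for all $l\le n$. It implies the first condition in
Eq.~\eqref{sustained}. We have
$U_n^q\le\sum_{l\le n}U_l^q1_{\mathcal R_l}$, and $\langle U_n^q\rangle$ grows
exponentially along a subsequence. Hence
$\langle U_n^q1_{\mathcal R_n}\rangle\ge2$ for infinitely many $n$.

By stationarity and incompressibility, $\|J_lJ_{l'}^{-1}\|$ has the same law as
$\|J_{|l-l'|}\|$. Since $\gamma+\beta>\gamma_\infty$, Markov's inequality shows
that the second condition in Eq.~\eqref{sustained} fails with probability at
most $C_Qn^2L^{-Q/4}$, for every $Q$. As $U_n\le e^{Mn}$, this event contributes
$o(1)$ to $\langle U_n^q\rangle$. The criterion \eqref{criterion} therefore
holds. Letting $q\downarrow\zeta_p^*$ and using Eq.~\eqref{jensen} proves (I).

For (IV) and (II) we obtain sustained stretching in another way, with
$\gamma_*=\gamma$. Write $n=kT$. The conditions
\begin{equation}
\|B_i\|\le e^{(\gamma+\epsilon')T}\quad(1\le i\le k),\qquad
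|J_n\hat r|\ge e^{(\gamma-\epsilon')n}
\label{even}
\end{equation}
imply Eq.~\eqref{sustained} if $\epsilon'\le\beta$ and
$2\epsilon'+2M/k\le\epsilon\eta/4$. Given $\epsilon$, we fix such $\epsilon'$
and $k$. Restricting $n$ to multiples of $k$, or replacing $\|J_n\|$ by
$|J_n\hat r|$, does not change $\Lambda$.

Assume Eq.~\eqref{factor}. Equations~\eqref{upper} and \eqref{blocks} with
$q=\zeta_p^*$ give $\zeta_p\ge\zeta_p^*$. If $\zeta_p^*=p$ we are done. Otherwise
take $q>\zeta_p^*$ at which the convex function $\Lambda$ is differentiable,
with $q<p$. Then $\Lambda(q)>\alpha p$, and
$\gamma=\Lambda'(q)\ge\Lambda(q)/q>\alpha$. By Markov's inequality, for small
$q'>0$, the violations of the two conditions \eqref{even} contribute to
$\langle|J_n\hat r|^q\rangle$ at most
\[
e^{T[(k-1)\Lambda(q)+\Lambda(q+q')-q'(\gamma+\epsilon')]+o(n)}
\qquad\text{and}\qquad
e^{n[\Lambda(q-q')+q'(\gamma-\epsilon')]+o(n)} .
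\]
Both are exponentially smaller than $e^{n\Lambda(q)}$. So the criterion
\eqref{criterion} holds. Such $q$ exist arbitrarily close to $\zeta_p^*$, and
(IV) follows.

For the upper bound in (II) we may assume $\gamma_0>\alpha$, and we take
$\gamma=\gamma_0$. By Markov's inequality and the definition of $\gamma_0$, the
first condition in Eq.~\eqref{even} fails with probability at most $e^{-cn}$.
For $0<q'<c/M$, the violations of Eq.~\eqref{even} thus contribute at most
$1+e^{q'(\gamma_0-\epsilon')n}$ to $\langle|J_n\hat r|^{q'}\rangle$, whereas
$\Lambda(q')\ge q'\gamma_0$. It follows that Eq.~\eqref{even} holds with
probability at least $e^{-q'Mn}$ for infinitely many $n$. Taking $\epsilon'$ and
$q'$ small gives the criterion \eqref{criterion} for every
$q>\alpha p/\gamma_0$.

Conversely, let $q=c_1p$ with $c_1<\min\{1,\alpha/\gamma_0\}$, and let
$k=\lceil2/(\alpha\epsilon)\rceil$. By H\"older's inequality, the $q$th moment
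of the product in Eq.~\eqref{blocks} is at most $e^{n\Lambda(kq)/k+o(j)}$. For
small $p$ we have $\Lambda(kq)/k\le\alpha p$, and Eq.~\eqref{upper} gives
$\zeta_p/p\ge c_1(1-C\epsilon)$. This completes the proof of (II).

To prove (III), note that by the Borel--Cantelli lemma the conclusion of (B)
holds almost surely for all rational $\gamma_*,\gamma,\epsilon$ and all
sufficiently large $n$. Take any point with $\gamma(x)>0$. The matrices $J_n$
have determinant one, and the factors $J_{n+1}J_n^{-1}$ are bounded. The
deterministic form of Oseledets' theorem \cite{ruelle} then provides orthonormal
vectors $\hat r,\hat s$ with $|J_l\hat r|=e^{\gamma(x)l+o(l)}$ and
$|J_l\hat s|=e^{-\gamma(x)l+o(l)}$. Hence, for $l,l'\le n$,
\[
\|J_lJ_{l'}^{-1}\|\le|J_l\hat r||J_{l'}\hat s|+|J_{l'}\hat r||J_l\hat s|
\le e^{\gamma(x)|l-l'|+o(n)} .
\]
The last bound is immediate when $\gamma(x)=0$.

Apply Eq.~\eqref{back} on the interval $[-n,0]$, with
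$\varrho=e^{-\epsilon n}$ and a constant $L=e^{o(n)}$. For
$r=e^{-(\gamma(x)+\epsilon)n}$ it gives $r_l\le re^{\gamma(x)l+o(n)}$ for
$l\le n$. By Eq.~\eqref{char}, the oscillation of either field on $B(x,r)$ is at
most $e^{o(n)}(r+e^{-\alpha n})$. Letting $\epsilon\to0$, the local exponent is
at least $\min\{1,\alpha/\gamma(x)\}$.

If $\gamma(x)>\alpha$, choose rational $\alpha<\gamma_*\le\gamma<\gamma(x)$ with
$\gamma+\beta>\gamma(x)$. Then $(x,\hat r)$ has sustained stretching for all
large $n$. By (B), both fields oscillate by at least
$e^{-(\alpha+3\epsilon)n}$ within a distance $e^{-\gamma(x)n+o(n)}$ of $x$. The
oscillation is monotone in the radius, so this gives the opposite bound and
proves (III).

A simple example shows that these exponents can be anomalous at any friction,
and that some condition like Eq.~\eqref{tail} is necessary. Let
$\varphi=\cos x_1+\cos x_2$ and $F_0>\alpha^2$. Take $\sigma_k=|k|^{-1-s}$, and
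condition the Gaussian field on $\|f-F_0\varphi\|_{C^1}\le\epsilon$. Following
Marchioro \cite{marchioro}, consider the seminorm
$(\|\omega\|_2^2-\|v\|_2^2)^{1/2}$. It decays at rate $\alpha$ and gains
$O(\epsilon)$ at each kick, so the modes $|k|>1$ are $O(\epsilon)$ in $L^2$. The
nonlinearity vanishes on fields made of the modes $|k|=1$. Hence
$\omega=c(t)\varphi+O(\epsilon)$ in $L^2$, where
$c(t)=F_0\sum_{k\le t}e^{-\alpha(t-k)}$ has time average $F_0/\alpha$.

By Eq.~\eqref{holder} and interpolation, $v$ is uniformly $C^1$-close to a
cellular flow. That flow attains its largest strain $c(t)$ at a hyperbolic
stagnation point. The hyperbolic trajectory persists under the perturbation, and
a set of area $e^{-Cn}$ shares its stretching for a time $n$. Thus
$\gamma_\infty\to F_0/\alpha$ as $\epsilon\to0$. By (I), for small $\epsilon>0$,
$\zeta_p^\omega/p$ tends at high orders to a limit close to $\alpha^2/F_0<1$.
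At $\epsilon=0$ we still have $\zeta_p^*<p$ for large $p$. But then
$\omega=c(t)\varphi$ is smooth, and Eq.~\eqref{cramer} fails.

In conclusion, at any positive friction the feedback of vorticity on its own
trajectories cannot cancel the fluctuations that sustained stretching carries to
small scales, except with a doubly exponentially small probability. This fixes
the high-order exponents, their slope at the origin and the local H\"older
exponents, and makes each of them equal to its passive counterpart. Two
limitations remain. The threshold $p_0$ may be large, and below it the exact
formula is established only under the hypothesis \eqref{factor}, which we have
not proved. The argument also needs bounded kicks with the tail \eqref{tail}, so
it does not cover the strictly band-limited Gaussian force used in the
simulations of Ref.~\cite{bcmv}.

\end{document}
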